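\documentclass[11pt,letterpaper]{article}
\usepackage[left=1.15in,right=1.15in,top=.85in,bottom=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\Sym}{\operatorname{Sym}}
\title{An impossibility theorem for the Berger--Coburn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger and Coburn conjectured that boundedness of a Toeplitz operator $T_g$ on the Bargmann--Fock space of $\C^n$ can be read from the size of the heat transform $g^{(1/4)}$. Looi recently disproved this. We show that no criterion of this kind exists. One may apply to $g^{(1/4)}$ any regular polynomial transform with finitely many parameters, and measure the result in any solid quasi-norm. If the condition so obtained holds for all compact Toeplitz operators, then it holds for an unbounded one. Membership in the Schatten class $S_p$ has a criterion of degree $m$ if and only if $p\in\{2,4,\ldots,2m\}$. We also find the best possible substitute: a necessary condition for boundedness of degree $m$ can imply $\|T_{g^{(t)}}\|=O(t^{-n/(2m)})$ as $t\to0$, and no smaller exponent is possible. Finally, we exclude all linear transforms that commute with translations, even those with values in an arbitrary Banach space.
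\end{abstract}

\section{Introduction}
Which symbols give bounded Toeplitz operators on Bargmann--Fock space? Berger and Coburn~\cite{BC94} proposed an answer in 1994: those whose heat transform at time $\frac14$ is bounded. Looi~\cite{Looi} showed that this condition is neither necessary nor sufficient. His examples leave the original question open, since the fault might lie in the choice of transform, in the choice of norm, or in the linearity of the test. We prove that changing all three does not help, and we determine how close to a characterization one can come.

Let $n\ge1$, let $dv$ be Lebesgue measure on $\C^n\simeq\R^{2n}$, and put
\[
d\omega=(2\pi)^{-n}dv,\qquad d\mu=e^{-|z|^2/2}\,d\omega .
\]
The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$. We write $P$ for the orthogonal projection onto $F^2$ and $k_a(z)=e^{z\cdot\overline a/2-|a|^2/4}$ for the normalized reproducing kernels. The Toeplitz operator $T_gf=P(gf)$ is defined for those $f\in F^2$ with $gf\in L^2(d\mu)$. When it has a bounded extension we call it bounded and identify it with the extension. The heat transforms of $g$ are
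\[
g^{(t)}=g*\gamma_t,\qquad \gamma_t(z)=(4\pi t)^{-n}e^{-|z|^2/(4t)},\qquad g^{(0)}=g .
\]
For $1\le p<\infty$ we denote the Schatten class by $S_p$. The class $S_\infty$ consists of the compact operators, and $\|\cdot\|_{S_\infty}$ means the operator norm. All these norms are allowed to take the value $\infty$.

The conjecture concerns the \emph{admissible} symbols, those with $gk_a\in L^2(d\mu)$ for all $a$. Our examples lie in the much smaller real Banach space
\[
\E=\Big\{g:\C^n\to\R\text{ continuous}:\ \|g\|_\E=\sup_z e^{-|z|}|g(z)|<\infty\Big\},
\]
so a proposed criterion only needs to make sense on $\E$. A quasi-Banach space $X$ of measurable functions, taken modulo null sets, is \emph{solid} if $|F|\le|G|$ and $G\in X$ imply $F\in X$ and $\|F\|_X\le\|G\|_X$. We use the Schwartz norms $\|f\|_{(L)}=\max_{|\kappa|\le L}\sup_z(1+|z|)^L|\partial^\kappa f(z)|$.

\begin{definition}\label{def:criterion}
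Let $m\ge1$, and let $\Theta$ be a bounded Borel subset of some $\R^\ell$, with a $\sigma$-finite Borel measure. A \emph{criterion of degree $m$} is a condition $\cP g\in X$, where $\cP$ assigns to each $g\in\E$ a function $\cP g:\Theta\to\C$, and
\begin{enumerate}
\item[(a)] for each $\theta$, the map $g\mapsto\cP g(\theta)$ is a continuous polynomial of degree at most $m$ on $\E$;
\item[(b)] there are $C$, $L$ and $0<\delta\le1$ such that, for real Schwartz $g$, the H\"older norm of $\cP g$ satisfies
\[
\|\cP g\|_{C^{0,\delta}(\Theta)}\le C\big(1+\|g^{(1/4)}\|_{(L)}\big)^m;
\]
\item[(c)] $X$ is a solid quasi-Banach space on $\Theta$ that contains the constants.
\end{enumerate}
The criterion is \emph{necessary for $S_p$} if $\cP g\in X$ whenever $g\in\E$ and $T_g\in S_p$.
\end{definition}

The boundedness of $\Theta$ is a normalization. Suppose that $\cP g$ is a function on all of $\R^\ell$, that (a) holds, and that $g^{(1/4)}\mapsto\cP g$ is given by a continuous polynomial map of degree at most $m$ between Schwartz spaces. Let $X$ be any solid space containing $(1+|\theta|^2)^{-L}$ for some $L$. After multiplying by $(1+|\theta|^2)^L$ and mapping $\R^\ell$ onto the unit ball by $\theta\mapsto\theta(1+|\theta|^2)^{-1/2}$, we obtain a criterion as defined above.

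Thus the conditions $g^{(t)}\in L^q$, for $t\ge\frac14$, are criteria of degree one, and so are their weighted and Sobolev versions. The same is true of solid conditions on the matrix $(T_gk_a,k_b)$, such as testing on reproducing kernels, Schur tests, and modulation space conditions on $g^{(1/4)}$. Solid conditions on $(T_g^mk_a,k_b)$ have degree $m$. Some requirement like (b) is unavoidable. Without it we could list the numbers $(T_gu,v)$ for a dense sequence of pairs of unit polynomials, and the definition of boundedness would count as a criterion.

For $2m\le p\le\infty$ put
\[
s(m,p)=n\Big(\frac1{2m}-\frac1p\Big).
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $1\le p\le\infty$. Suppose that $\cP g\in X$ is a criterion of degree $m$ that is necessary for $S_p$.
\begin{enumerate}
\item[\textup{(i)}] If $p>2m$, there is a smooth $h\in\E$ such that $\cP h\in X$ and $T_h$ is unbounded. It can be chosen so that
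\[
\limsup_{t\to0}\,t^s\,\|T_{h^{(t)}}\|=\infty\qquad\text{for every }s<s(m,p).
\]
\item[\textup{(ii)}] If $p\notin\{2,4,\ldots,2m\}$, there is a smooth $h\in\E$ such that $\cP h\in X$ and $T_h\notin S_p$.
\end{enumerate}
Moreover, given countably many criteria of arbitrary degrees, each necessary for compactness, there is a smooth $h\in\E$ that satisfies all of them and for which $T_h$ is unbounded.
\end{theorem}

The next theorem shows that the threshold $2m$, the exponent $s(m,p)$ and the list of exceptional $p$ are all sharp. For $g\in\E$ the vectors $T_g^mk_a$ are well defined, and we set
\[
\K_{m,p}(g)=\Big\|\,a\mapsto\|T_g^mk_a\|^{1/m}\Big\|_{L^p(d\omega)} .
\]

\begin{theorem}\label{thm:positive}
Let $2m\le p\le\infty$. The condition $\K_{m,p}(g)<\infty$ is a criterion of degree $m$. For $g\in\E$ and $0<t\le\frac14$,
\begin{equation}\label{eq:positive}
4^{-n}\,t^{s(m,p)}\,\|T_{g^{(t)}}\|\le\K_{m,p}(g)\le\|T_g\|_{S_p}.
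\end{equation}
If $p=2m$, the second inequality is an equality.
\end{theorem}

\begin{corollary}\label{cor:classification}
Neither boundedness nor compactness of $T_g$ is equivalent to a criterion, or to a conjunction of countably many criteria. For $1\le p<\infty$, the property $T_g\in S_p$ is equivalent to a criterion of degree $m$ if and only if $p\in\{2,4,\ldots,2m\}$.
\end{corollary}

As a concrete case of the last part of Theorem~\ref{thm:main}, there is a smooth real symbol $h$ with $T_h$ unbounded and $\lim_{|a|\to\infty}\|T_h^mk_a\|=0$ for every $m\ge1$.

The Berger--Coburn condition has a second feature that one might wish to keep. It applies one fixed measurement to all translates of the symbol. For conditions of that form we need neither regularity nor solidity.

\begin{theorem}\label{thm:local}
Let $\Phi$ be any continuous seminorm on $\E$, and put $\Phi^\sharp g(a)=\Phi(g(\cdot+a))$. If $\Phi^\sharp g$ is bounded whenever $g\in\E$ and $T_g$ is compact, then there is a smooth $h\in\E$ such that $\Phi^\sharp h\in C_0(\C^n)$ and $T_h$ is unbounded.
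\end{theorem}

This covers heat transforms at all times, convolutions with other kernels, Carleson and mean oscillation conditions on $g$, and linear transforms with values in any Banach space, including spaces of operators.

These theorems concern conditions of the two stated forms. They do not exclude a bound that is uniform over all degrees. Indeed, letting $m\to\infty$ and then $t\to0$ in \eqref{eq:positive} shows that $T_g$ is bounded exactly when $\sup_m\K_{m,\infty}(g)<\infty$, which is a version of the spectral radius formula.

\subsection*{Earlier work on the endpoint}
Berger and Coburn~\cite{BC94} proved that $\|T_g\|$ controls $\|g^{(t)}\|_\infty$ for $\frac14<t<1$ and is controlled by it for $0<t<\frac14$. Their conjecture at $t=\frac14$ is true for nonnegative symbols~\cite{BC94}, for symbols of bounded mean oscillation~\cite{BCI}, and for a natural class of exponentials of quadratic forms~\cite{CHS19,CHS24}. Bauer, Coburn and Isralowitz~\cite{BCI} proposed analogues for compactness and for Schatten classes.

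Looi~\cite{Looi} refuted both directions of the boundedness and compactness conjectures, with a Hilbert--Schmidt operator in the forward direction. Virtanen~\cite{Virtanen} also disproved the converse, and improved the forward example to $\bigcap_{p>1}S_p$. He further showed that $T_g\in S_p$ is equivalent to $g^{(1/4)}\in L^p$ only for $p=2$. Some one-sided estimates do hold at the endpoint. Among them are the trace class bound of~\cite{Virtanen} and the Hausdorff--Young inequality for the Weyl transform, whose best constant was found by Qiu and Xiong~\cite{QX}. The counterexamples in~\cite{Looi,Virtanen} concern Lebesgue norms of the single transform $g^{(1/4)}$, for which both implications fail. For a general criterion one can only assert that at least one of them fails, as Theorem~\ref{thm:positive} shows.

\subsection*{Weyl symbols}
We identify $F^2$ with $L^2(\R^n)$ by the Bargmann transform and use the following standard facts \cite[\S5]{BC94}, \cite{Folland}. For Schwartz $g$, the operator $T_g$ is trace class and its Weyl symbol is $g^{(1/4)}$. The map from integral kernels to Weyl symbols is an isomorphism of $\mathcal S(\R^{2n})$. The operators $U_af(z)=k_a(z)f(z-a)$ are unitary, and conjugation by $U_a$ translates both Toeplitz and Weyl symbols by $a$. Condition (b) therefore says that the tests vary in a H\"older continuous way when they are applied to operators with Schwartz kernels.

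\subsection*{Idea of the proofs}
We compare two random $N$-dimensional matrices, built from two lists of weights that have the same first $2m$ power sums. One list is bounded, and the other contains an entry of size $N^{1/(2m)}$. Every polynomial of degree $m$ has the same mean square on the two matrices. By hypercontractivity, its size on the large matrix is then dominated by its size on a few samples of the small one. This can be arranged for $N^C$ polynomials at once, at the cost of a power of $\log N$. Condition (b) reduces a criterion to that many polynomials, and solidity turns the domination into a norm inequality. We then realize the matrices approximately as Toeplitz operators and add blocks of increasing size.

Several ingredients come from elsewhere. Summing distant Schwartz blocks is the method of~\cite{Looi}, and the closed graph theorem is applied to this problem in~\cite{Virtanen}. For $m=1$ our matrix argument is a relative of the theorems of Kwapie\'n and Pe\l czy\'nski~\cite{KP}, Gordon and Lewis~\cite{GL}, and Pisier~\cite{Pisier} on the lack of unconditional structure in $S_p$. In particular, Pisier proved that $S_p$ does not embed in a Banach lattice of finite cotype when $p\ne2$. That theorem does not apply to nonlinear transforms, or to lattices such as $L^\infty$, which contain every separable Banach space. Matching moments of spectra, and the special role of even $p$, appear in lower bounds for sketching and streaming algorithms~\cite{LNW,LW}.

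Theorem~\ref{thm:local} has a separate proof. We perturb a commuting family of Weyl unitaries so slightly that $\Phi$ barely notices, yet the perturbed family almost anticommutes.

\section{A domination principle for matrices}
Throughout this section $m$ is fixed.

\subsection*{Vectors with equal power sums}
We call $d,d'\in\R^N$ \emph{matched} if $\sum_id_i^k=\sum_i(d_i')^k$ for $1\le k\le2m$. Multiplying both vectors by the same scalar preserves this property.

\begin{lemma}\label{lem:matched}
\textup{(i)} There is $c>0$ such that, for arbitrarily large $N$, there are matched $d,d'\in\R^N$ with $\|d'\|_\infty\le1$ and $\|d\|_\infty\ge cN^{1/(2m)}$.

\textup{(ii)} Let $1\le p<\infty$ and $p\notin\{2,4,\ldots,2m\}$. There is $\beta>0$ such that, for arbitrarily large $N$, there are matched $d,d'\in\R^N$ with $\|d'\|_p=N^{-\beta}$ and $\|d\|_p=N^{\beta}$.
\end{lemma}

\begin{proof}
If two nonnegative vectors $y,y'$ have equal power sums of orders $1,\ldots,m$, then $(\sqrt y,-\sqrt y)$ and $(\sqrt{y'},-\sqrt{y'})$ are matched. Here square roots are taken entrywise.

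(i) The map $x\mapsto(\sum_jx_j^k)_{k=1}^m$ on $\R^m$ has nonzero Jacobian at $(1,2,\ldots,m)$, by Vandermonde's formula. By the inverse function theorem there is $0<\varepsilon<1$ such that, for every integer $\nu\ge1$, the system
\[
\sum_{j=1}^mx_j^k=\sum_{j=1}^mj^k-\varepsilon^k\nu^{k/m-1},\qquad 1\le k\le m,
\]
has a positive solution. Let $y$ consist of $\varepsilon\nu^{1/m}$ and $\nu$ copies of each $x_j$. Let $y'$ consist of $0$ and $\nu$ copies of each of $1,\ldots,m$. Their first $m$ power sums agree. The associated matched vectors, divided by $\sqrt m$, have the required properties with $N=2(m\nu+1)$.

(ii) The functions $1,x,\ldots,x^{m-1},x^{p/2-1}$ are linearly independent on $(0,\infty)$. Hence
\[
y\mapsto\Big(\sum_jy_j,\ \ldots,\ \sum_jy_j^m,\ \sum_jy_j^{p/2}\Big)
\]
has nonzero Jacobian at some point of $(0,\infty)^{m+1}$. Near that point we can change the last coordinate of the image and keep the others fixed. This gives matched vectors $d_0,d_0'\in\R^{2m+2}$ with $\|d_0\|_p/\|d_0'\|_p=(2m+2)^{2\beta}$ for some $\beta>0$. Power sums and $\ell^p$ norms are multiplicative under tensor products. The $j$th tensor powers are therefore matched, have length $N=(2m+2)^j$, and have norm ratio $N^{2\beta}$. It remains to rescale them.
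\end{proof}

\subsection*{Random sign matrices}
We use two standard results about independent uniform signs. The first is Bonami's inequality~\cite{Bonami}: a complex polynomial $F$ of degree at most $2m$ in the signs satisfies
\begin{equation}\label{eq:bonami}
\|F\|_{L^q}\le(q-1)^m\|F\|_{L^2},\qquad q\ge2 .
\end{equation}
The second is a case of \cite[Theorem~4.6.1]{Vershynin}. There is an absolute integer $C_1$ such that a $C_1N\times N$ matrix $Z$ with independent entries $\pm(C_1N)^{-1/2}$ has all its singular values in $[\frac12,2]$ with probability at least $1-2e^{-N}$. We call such a $Z$ \emph{good}. A good matrix has norm at most $2$ and a left inverse of norm at most $2$, so
\begin{equation}\label{eq:good}
\tfrac14\|d\|_r\le\|Z\operatorname{diag}(d)Z^{T}\|_{S_r}\le4\|d\|_r,\qquad d\in\R^N,\quad 1\le r\le\infty .
\end{equation}
Let $\Sym_N$ be the space of real symmetric matrices of size $C_1N$.

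\begin{proposition}\label{prop:domination}
There are $C_m$ and $N_m$ with the following property. Let $N\ge N_m$, let $d,d'\in\R^N$ be matched, and let $Q_1,\ldots,Q_M$, $M\ge2$, be complex polynomials of degree at most $m$ on $\Sym_N$. Then there are $A,B_1,\ldots,B_K\in\Sym_N$, with $K\le C_m\log M$, such that
\[
\tfrac14\|d\|_r\le\|A\|_{S_r}\le4\|d\|_r,\qquad \|B_k\|_{S_r}\le4\|d'\|_r\qquad(1\le r\le\infty)
\]
and
\begin{equation}\label{eq:domination}
|Q_i(A)|\le C_m(\log M)^m\max_{k\le K}|Q_i(B_k)|\qquad(1\le i\le M).
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\R^N$ put $F_{i,x}(Z)=Q_i(Z\operatorname{diag}(x)Z^T)$. This has degree at most $m$ in $x$ and at most $2m$ in the entries of $Z$. Permuting the columns of $Z$ does not change its distribution. Hence $x\mapsto\mathbb E|F_{i,x}|^2$ is a symmetric polynomial of degree at most $2m$, and so it is a polynomial in the first $2m$ power sums of $x$. It follows that
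\[
\sigma_i:=\|F_{i,d}\|_{L^2}=\|F_{i,d'}\|_{L^2}.
\]
Put $q=2+\log M$ and $c=\frac9{32}3^{-4m}$, and choose $N_m$ with $2e^{-N_m}\le c$.

By \eqref{eq:bonami} and Markov's inequality, $|F_{i,d}|>eq^m\sigma_i$ has probability at most $e^{-q}$. Since $Me^{-q}+c<1$, there is a good $Z$ with $|F_{i,d}(Z)|\le eq^m\sigma_i$ for all $i$. We take $A=Z\operatorname{diag}(d)Z^T$.

Next, \eqref{eq:bonami} gives $\mathbb E|F_{i,d'}|^4\le3^{4m}\sigma_i^4$. By the Paley--Zygmund inequality applied to $|F_{i,d'}|^2$, the event $|F_{i,d'}|\ge\sigma_i/2$ has probability at least $2c$. With probability at least $c$, this event occurs and $Z$ is good. Take $\lceil q/c\rceil$ independent samples of $Z$. For fixed $i$, the probability that no sample has both properties is at most $e^{-q}$. Since $Me^{-q}<1$, there is an outcome in which every $i$ has such a sample. Let $Z_1,\ldots,Z_K$ be the good samples in this outcome and put $B_k=Z_k\operatorname{diag}(d')Z_k^T$. Then $\sigma_i\le2\max_k|Q_i(B_k)|$ for all $i$, which proves \eqref{eq:domination}. The norm bounds follow from \eqref{eq:good}.
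\end{proof}

\section{Counterexamples to polynomial criteria}
Let $e_\alpha=z^\alpha/\sqrt{2^{|\alpha|}\alpha!}$ be the orthonormal monomials, and let $\Pi_D$ be the projection onto the polynomials of degree at most $D$.

\subsection*{Semicontinuity and summation}
Recall that $(T_gk_a,k_a)=g^{(1/2)}(a)$. The first part of the next lemma is essentially contained in~\cite{Looi}.

\begin{lemma}\label{lem:basic}
Let $g\in\E$ and $1\le p\le\infty$.
\begin{enumerate}
\item[\textup{(i)}] A bounded operator $S$ with $(Sk_a,k_a)=g^{(1/2)}(a)$ for all $a$ is an extension of $T_g$.
\item[\textup{(ii)}] $\|T_g\|_{S_p}=\sup_D\|\Pi_DT_g\Pi_D\|_{S_p}$. In particular $g\mapsto\|T_g\|_{S_p}$ is lower semicontinuous on $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After multiplication by $e^{(|a|^2+|b|^2)/4}$, both $(Sk_a,k_b)$ and $(gk_a,k_b)$ are entire in $(\overline a,b)$. They agree for $a=b$, and hence everywhere. Thus $S^*k_b=P(gk_b)$. For $f$ in the domain of $T_g$ we obtain $(Sf,k_b)=(f,gk_b)=(T_gf,k_b)$ for all $b$.

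(ii) Compression does not increase the norm. Conversely, if the supremum is finite, the compressions converge weakly to an operator $S$ whose norm $\|S\|_{S_p}$ is at most this supremum, and $(Se_\alpha,e_\beta)=(ge_\alpha,e_\beta)$. Expanding $k_a$ in its power series and using dominated convergence, we see that (i) applies to $S$.
\end{proof}

Part (i) has two further consequences. First,
\[
Y_p=\{g\in\E:T_g\in S_p\},\qquad \|g\|_{Y_p}=\|g\|_\E+\|T_g\|_{S_p},
\]
is a Banach space. Second, if $T_g$ is bounded then $T_{g^{(t)}}=\int\gamma_t(a)U_aT_gU_a^*\,dv(a)$, and so
\begin{equation}\label{eq:contraction}
\|T_{g^{(t)}}\|\le\|T_g\|.
\end{equation}

We call a sequence of real Schwartz functions \emph{negligible} if it tends to zero in $\E$ together with each of its derivatives.

\begin{lemma}\label{lem:sum}
Let $O_1,O_2,\ldots$ be open subsets of $\E$ and let $g_0=0$. Suppose that, whenever a real Schwartz function $g_{j-1}$ has been chosen, we are given a negligible sequence whose terms $b$ satisfy $g_{j-1}+b\in O_j$. Then we can select a term $b_j$, as far along that sequence as we wish, so that the functions $g_j=g_{j-1}+b_j$ converge in $\E$ to a smooth $h\in\bigcap_jO_j$.
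\end{lemma}

\begin{proof}
Once $g_j$ is chosen, fix $r_j>0$ such that the closed ball of radius $r_j$ about $g_j$ lies in $O_j$. At step $j$ we require
\[
\max_{|\kappa|\le j}\|\partial^\kappa b_j\|_\E\le2^{-j}\min(1,r_1,\ldots,r_{j-1}).
\]
The series $\sum b_j$ then converges in $\E$ with all derivatives, and $\|h-g_j\|_\E\le r_j$ for each $j$.
\end{proof}

\subsection*{Matrices as Toeplitz blocks}
Since a criterion need not be translation invariant, we must keep track of how far each block is moved. A distance polynomial in $N$ is enough.

\begin{lemma}\label{lem:block}
For every $N\ge2$ there are a number $\tau_N$, comparable to $N^{-1/n}$, and a linear map $A\mapsto b_A$ from $\Sym_N$ to the real Schwartz functions, such that
\begin{align}
\tfrac12\|A\|_{S_r}\le\|T_{b_A^{(t)}}\|_{S_r}&\le\|A\|_{S_r}
&&(0\le t\le\tau_N,\ 1\le r\le\infty),\label{eq:block-norm}\\
\|b_A^{(1/4)}\|_{(L)}&\le N^{C_L}\|A\|&&(L\ge0),\label{eq:block-weyl}\\
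\|\partial^\kappa b_A\|_\E&\le C_\kappa N^{-2}\|A\|&&(\text{all }\kappa).\label{eq:block-small}
\end{align}
The constants are independent of $N$ and $A$.
\end{lemma}

\begin{proof}
Let $D\ge2$ be the least integer with $\operatorname{rank}\Pi_D\ge C_1N$, so that $D$ is comparable to $N^{1/n}$. We regard $A=(A_{\alpha\beta})$ as an operator on the span of $C_1N$ fixed monomials of degree at most $D$, extended by zero. Put $c_\alpha=(2^{|\alpha|}/\alpha!)^{1/2}$, so that $(f,e_\alpha)=c_\alpha\partial^\alpha f(0)$. Define a real distribution supported at the origin by
\[
u_A(\varphi)=(2\pi)^n\sum_{\alpha,\beta}A_{\alpha\beta}\,c_\alpha c_\beta\,
\partial_w^\beta\partial_{\overline w}^\alpha\big(e^{|w|^2/2}\varphi(w)\big)\Big|_{w=0}.
\]
For $\varphi=f_1\overline{f_2}\,e^{-|w|^2/2}$ with $f_1,f_2\in F^2$, we have $u_A(\varphi)=(2\pi)^n(Af_1,f_2)$. Replacing $f_i$ by $U_a^*f_i$ replaces $\varphi$ by $\varphi(\cdot+a)$. The function $u_A*\gamma_s$ is a real polynomial times a Gaussian, and these two observations give
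\begin{equation}\label{eq:average}
T_{u_A*\gamma_s}=\int\gamma_s(a)\,U_aAU_a^*\,dv(a),\qquad s>0 .
\end{equation}

The unitary group $x\mapsto U_{xa}$, $x\in\R$, has generator $\frac12z\cdot\overline a-a\cdot\partial_z$. On the range of $\Pi_D$ this has norm at most $C|a|\sqrt D$, so $\|(U_a-I)\Pi_D\|\le C|a|\sqrt D$. Since $A=\Pi_DA\Pi_D$, formula \eqref{eq:average} yields
\[
\|T_{u_A*\gamma_s}\|_{S_r}\le\|A\|_{S_r},\qquad
\|T_{u_A*\gamma_s}-A\|_{S_r}\le C\sqrt{sD}\,\|A\|_{S_r}.
\]
Take $\tau=\tau_N=c/D\le\frac1{16}$, with $c=c(n)$ so small that $C\sqrt{2c}\le\frac12$. Fix $z_D\in\C^n$ with $|z_D|=D^3$ and put
\[
b_A=(u_A*\gamma_\tau)(\cdot-z_D).
\]
Then \eqref{eq:block-norm} holds.

On $L^2(\R^n)$, the kernel of $A$ is a combination of products of Hermite functions of degree at most $D$, with coefficients bounded by $\|A\|$. Each Schwartz norm of such a Hermite function is bounded by a power of $D$. Hence each Schwartz norm of the Weyl symbol of $A$ is at most $\|A\|$ times a power of $D$. By \eqref{eq:average}, we obtain $b_A^{(1/4)}$ from this symbol by convolving with $\gamma_\tau$ and translating by $z_D$. These operations multiply the norm $\|\cdot\|_{(L)}$ by at most $C_L(1+D^3)^L$. This proves \eqref{eq:block-weyl}.

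For the last estimate we treat $w$ and $\overline w$ as independent variables $w,w'$ in the closed unit polydisc. There
\[
\operatorname{Re}\,(z-w)\cdot(\overline z-w')\ge\tfrac12|z|^2-3n,
\]
so the holomorphic extension of $e^{|w|^2/2}\,\partial^\kappa\gamma_\tau(z-w)$ is bounded by $C_\kappa e^{CD}e^{-|z|^2}$. Also $c_\alpha c_\beta\,\alpha!\,\beta!\le2^DD!$. Cauchy's estimates now give
\[
|\partial^\kappa b_A(z)|\le C_\kappa e^{CD^2}e^{-|z-z_D|^2}\|A\|.
\]
Thus $\|\partial^\kappa b_A\|_\E\le C_\kappa e^{CD^2-D^3}\|A\|$, which is stronger than \eqref{eq:block-small}.
\end{proof}

\subsection*{Adding one block}
For a nonlinear transform a new block interacts with the earlier ones. We therefore estimate the whole increment of $\cP$.

\begin{proposition}\label{prop:step}
Suppose that finitely many criteria of degree $m$ are given, each necessary for $S_p$, and fix a real Schwartz function $g$. Let $N$ be sufficiently large, and let $d,d'\in\R^N$ be matched with $\|d'\|_p\le1$. Then there is a real Schwartz function $b$ such that
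\[
\|\partial^\kappa b\|_\E\le C_\kappa/N,\qquad
\|T_{b^{(t)}}\|_{S_r}\ge\tfrac18\|d\|_r\quad(0\le t\le\tau_N,\ 1\le r\le\infty),
\]
and, for each of the given criteria,
\begin{equation}\label{eq:step}
\|\cP(g+b)-\cP g\|_X\le(\log N)^C\big(\|d'\|_p+N^{-1}\big).
\end{equation}
The constants are independent of $N$, $d$ and $d'$.
\end{proposition}

\begin{proof}
Consider one criterion first. By hypothesis $\cP$ maps $Y_p$ into $X$. The symmetric multilinear maps associated with the homogeneous parts of $\cP$ also take values in $X$ on $Y_p$, because polarization expresses them as finite linear combinations of values of $\cP$. A convergent sequence in a solid quasi-Banach space has a subsequence that converges almost everywhere. Together with (a), this shows that the multilinear maps have closed graph in each variable. They are therefore separately continuous, and jointly continuous by the uniform boundedness principle. Consequently
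\begin{equation}\label{eq:lipschitz}
\|\cP(g+f)-\cP g\|_X\le C\|f\|_{Y_p}
\end{equation}
for $f$ in any fixed bounded subset of $Y_p$.

For $\theta\in\Theta$, define a polynomial of degree at most $m$ on $\Sym_N$ by
\[
Q_\theta(A)=\cP(g+b_A)(\theta)-\cP g(\theta).
\]
By (b) and \eqref{eq:block-weyl}, we have $|Q_\theta(A)-Q_{\theta'}(A)|\le N^C|\theta-\theta'|^\delta$ whenever $\|A\|\le4\sqrt N$. Since $\Theta$ is a bounded subset of $\R^\ell$, there are $\theta_1,\ldots,\theta_M\in\Theta$, with $2\le M\le N^{C'}$, such that each $\theta\in\Theta$ has an index $i$ with
\begin{equation}\label{eq:net}
|Q_\theta(A)-Q_{\theta_i}(A)|\le N^{-1}\qquad\text{whenever }\|A\|\le4\sqrt N .
\end{equation}

Apply Proposition~\ref{prop:domination} to the polynomials $Q_{\theta_i}$. Since $\|d\|_2=\|d'\|_2\le\sqrt N$, the resulting matrices $A,B_1,\ldots,B_K$ all have norm at most $4\sqrt N$. Thus \eqref{eq:domination} and \eqref{eq:net} give
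\[
|Q_\theta(A)|\le C(\log N)^m\Big(N^{-1}+\sum_{k=1}^K|Q_\theta(B_k)|\Big)\qquad\text{for every }\theta\in\Theta .
\]
By Lemma~\ref{lem:block}, $\|b_{B_k}\|_{Y_p}\le4\|d'\|_p+C/N$. Hence \eqref{eq:lipschitz} bounds the $X$-norm of $\theta\mapsto Q_\theta(B_k)$ by $C(\|d'\|_p+N^{-1})$. The quasi-norm of a sum of $K+1$ terms is at most a fixed power of $K+1$ times the largest of their quasi-norms, and $K\le C\log N$. Since $X$ is solid and contains the constants, \eqref{eq:step} holds with $b=b_A$. The other two assertions follow from \eqref{eq:block-norm} and \eqref{eq:block-small}.

For finitely many criteria, we apply Proposition~\ref{prop:domination} to the union of their lists of polynomials.
\end{proof}

\subsection*{The counterexamples}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Choose positive numbers $s_j$ strictly increasing to $s(m,p)$, and let
\[
O_j=\big\{g\in\E:\ t^{s_j}\|T_{g^{(t)}}\|>j\text{ for some }0<t<1/j\big\}.
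\]
Each heat operator is bounded on $\E$, so $O_j$ is open by Lemma~\ref{lem:basic}.

Suppose that $g_{j-1}$ has been chosen. Multiply the vectors of Lemma~\ref{lem:matched}(i) by $\eta_NN^{-1/p}$, where $\eta_N=e^{-\sqrt{\log N}}$. Then
\[
\|d'\|_p\le\eta_N,\qquad \|d\|_\infty\ge c\,\eta_NN^{s(m,p)/n}.
\]
Proposition~\ref{prop:step}, with $g=g_{j-1}$, gives a negligible sequence of functions $b$ indexed by $N$. Along this sequence
\[
\|\cP(g_{j-1}+b)-\cP g_{j-1}\|_X\to0,\qquad
\tau_N^{s_j}\|T_{b^{(\tau_N)}}\|\ge c\,\eta_NN^{(s(m,p)-s_j)/n}\to\infty .
\]
In view of \eqref{eq:contraction} for $g_{j-1}$, we have $g_{j-1}+b\in O_j$ for large $N$.

We now use Lemma~\ref{lem:sum}, requiring also that $\|\cP g_j-\cP g_{j-1}\|_X\le(2C_X)^{-j}$. Here $C_X$ is the constant in the quasi-triangle inequality of $X$. The sequence $\cP g_j$ then converges in $X$. By (a) it converges pointwise to $\cP h$, so $\cP h\in X$. Since $h$ lies in every $O_j$, the stated upper limit is infinite for each $s<s(m,p)$. Taking $s=0$ and using \eqref{eq:contraction}, we see that $T_h$ is unbounded.
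\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:main}]
In (ii), the case $p=\infty$ is contained in (i). For $p<\infty$ we repeat the argument with $O_j=\{g:\|T_g\|_{S_p}>j\}$ and the vectors of Lemma~\ref{lem:matched}(ii). The right side of \eqref{eq:step} again tends to zero, while $\|T_b\|_{S_p}\ge N^\beta/8$.

Finally, let a sequence of criteria $\cP_ig\in X_i$ be given, each necessary for $S_\infty$. Take $O_j=\{g:\|T_g\|>j\}$. At step $j$ apply Proposition~\ref{prop:step} to the first $j$ criteria, with $p=\infty$, with $m$ the largest of their degrees, and with the vectors used in (i). We can thus arrange $\|\cP_ig_j-\cP_ig_{j-1}\|_{X_i}\le(2C_{X_i})^{-j}$ for all $i\le j$. For fixed $i$, every $\cP_ig_j$ belongs to $X_i$, and the sequence converges there. Hence $\cP_ih\in X_i$ for all $i$, and $\|T_h\|=\infty$.
\end{proof}

\section{The optimal criteria}
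We first explain why the powers of $T_g$ are defined. Let $\mathcal D$ be the space of $f\in F^2$ for which all the norms $\|f\|_{[L]}=\sup_ze^{L|z|}|(f,k_z)|$ are finite. It contains every $k_a$ and is invariant under every $U_a$. For $g\in\E$ and $f\in\mathcal D$,
\[
(T_gf,k_b)=\int g(z)\,(f,k_z)(k_z,k_b)\,d\omega(z),\qquad |(k_z,k_b)|=e^{-|z-b|^2/4}.
\]
It follows that
\begin{equation}\label{eq:domain}
\|T_gf\|_{[L]}\le C_L\|g\|_\E\|f\|_{[L+1]}.
\end{equation}
Thus $T_g$ is a symmetric operator from $\mathcal D$ to itself.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Write $T=T_g$ and $\K=\K_{m,p}(g)$, and put $\cP g(a,b)=(T^mk_a,k_b)$. Then $\K^m$ is the norm of $\cP g$ in the solid space $L^{p/m}(d\omega(a);L^2(d\omega(b)))$. Condition (a) follows from \eqref{eq:domain}. Composition is continuous on operators with Schwartz kernels. For such an operator $A$, the function $(Ak_a,k_b)$ is, up to a quadratic phase, a short-time Fourier transform of the kernel. It is therefore Schwartz and depends continuously on the kernel. The normalization following Definition~\ref{def:criterion} now shows that $\K<\infty$ is a criterion of degree $m$.

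If $T$ is bounded, it is self-adjoint. For $2m\le p<\infty$, Jensen's inequality gives
\[
\|T^mk_a\|^{p/m}=(T^{2m}k_a,k_a)^{p/(2m)}\le(|T|^pk_a,k_a).
\]
Integration against $d\omega$ proves the second inequality in \eqref{eq:positive}, with equality when $p=2m$ and $T$ is bounded. For $p=\infty$ that inequality is immediate.

For the first inequality we may assume that $\K<\infty$. Put
\[
\lambda=\frac{1-2t}{1+2t}\in[\tfrac13,1),\qquad Gf(z)=f(\sqrt\lambda\,z),\qquad G_b=U_bGU_b^* .
\]
The operator $G$ is a positive contraction. It maps $F^2$ into $\mathcal D$, since $|(Gf,k_z)|\le e^{-(1-\lambda)|z|^2/4}\|f\|$. Evaluation on monomials shows that $G^2=T_w$, where
\[
w(a)=\lambda^{-n}e^{-(1/\lambda-1)|a|^2/2},\qquad
\|w\|_\infty\le3^n,\qquad \int w\,d\omega=(1-\lambda)^{-n}\le t^{-n}.
\]
For a unit vector $v\in\mathcal D$, the symmetry of $T$ and H\"older's inequality give
\[
\|G_bT^mv\|^2=\int w(a-b)\,|(v,T^mk_a)|^2\,d\omega(a)\le3^n\,t^{-n(1-2m/p)}\,\K^{2m}.
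\]
By duality, $\|T^mG_b\|^2$ has the same bound. For $f\in\mathcal D$ we have $\|T^jf\|^2\le\|T^{j-1}f\|\,\|T^{j+1}f\|$, and hence $\|Tf\|\le\|T^mf\|^{1/m}\|f\|^{1-1/m}$. We conclude that
\[
\|TG_b\|\le R:=3^{n/2}\,t^{-s(m,p)}\,\K\qquad\text{for all }b\in\C^n .
\]

We assemble these local bounds using the familiar description of Gaussian noise as an unsharp phase space measurement. Define a form by
\[
(Su,v)=(1-\lambda^2)^n\int(TG_b^2u,G_b^2v)\,d\omega(b).
\]
The integrand is at most $R\|G_bu\|\,\|G_bv\|$ in modulus, and $\int\|G_bu\|^2\,d\omega(b)=(1-\lambda)^{-n}\|u\|^2$. Hence $S$ is a bounded operator and
\[
\|S\|\le2^nR\le4^n\,t^{-s(m,p)}\,\K .
\]
Up to a unimodular factor, $G_b^2k_a$ equals $e^{-(1-\lambda^2)|b-a|^2/4}\,k_{a+(1-\lambda)(b-a)}$. Therefore
\[
(Sk_a,k_a)=(1-\lambda^2)^n\int e^{-(1-\lambda^2)|b|^2/2}\,g^{(1/2)}\big(a+(1-\lambda)b\big)\,d\omega(b)=g^{(1/2+t)}(a).
\]
The last equality holds because the displacement $(1-\lambda)b$ is Gaussian with variance $(1-\lambda)/(1+\lambda)=2t$ in each real coordinate. By Lemma~\ref{lem:basic}(i), $S=T_{g^{(t)}}$. This proves \eqref{eq:positive}.

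If $p=2m$ and $\K<\infty$, the bound on $\|T_{g^{(t)}}\|$ is independent of $t$. By dominated convergence, $(g^{(t)}e_\alpha,e_\beta)\to(ge_\alpha,e_\beta)$ as $t\to0$. Lemma~\ref{lem:basic}(ii) shows that $T$ is bounded, and so $\K=\|T\|_{S_{2m}}$ as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
If a conjunction of criteria characterizes boundedness or compactness, then each of them is necessary for compactness. This contradicts the last part of Theorem~\ref{thm:main}. Part (ii) of that theorem excludes $p\notin\{2,4,\ldots,2m\}$. For $p=2j$ with $j\le m$, the condition $\K_{j,2j}(g)<\infty$ is a criterion of degree $m$ that characterizes $S_p$.
\end{proof}

\section{Counterexamples to translation invariant tests}
For $\xi\in\R^{2n}$, let $W_\xi$ be the unitary operator with Weyl symbol $e^{i\xi\cdot z}$, where the dot now denotes the real scalar product. If $[\cdot,\cdot]$ is the standard symplectic form, with the appropriate sign, then
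\[
W_\xi W_\eta=e^{i[\xi,\eta]}W_\eta W_\xi,\qquad W_{\eta/2}W_\xi W_{\eta/2}=W_{\xi+\eta}.
\]
We use the plane waves
\[
c_{\xi,\phi}(z)=e^{|\xi|^2/4}\cos(\xi\cdot z+\phi),\qquad
T_{c_{\xi,\phi}}=\tfrac12\big(e^{i\phi}W_\xi+e^{-i\phi}W_{-\xi}\big).
\]
The second formula follows from Lemma~\ref{lem:basic}(i), since $(W_\xi k_a,k_a)=e^{-|\xi|^2/4}e^{i\xi\cdot a}$. The map $\xi\mapsto c_{\xi,\phi}$ is continuous into $\E$, uniformly in $\phi$.

Fix an even probability density $\psi\in C_c^\infty(\R^{2n})$. For a finite sum $g=\sum_jc_{\xi_j,\phi_j}$ and $\rho>0$, put
\[
g_\rho=\int\sum_jc_{\xi_j+\eta/\rho,\,\phi_j}\ \psi(\eta)\,d\eta .
\]
This is a real Schwartz function, and $g_\rho\to g$ in $\E$ as $\rho\to\infty$. Since $\psi$ is even,
\begin{equation}\label{eq:cutoff}
T_{g_\rho}=\int W_{\eta/(2\rho)}\,T_g\,W_{\eta/(2\rho)}\,\psi(\eta)\,d\eta,
\qquad\text{so}\qquad\|T_{g_\rho}\|\le\|T_g\|.
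\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The uniform boundedness principle on $Y_\infty$ gives $\Phi^\sharp g(a)\le C(\|T_g\|+\|g\|_\E)$, with $C$ independent of $a$ and $g\in Y_\infty$. Apply this to $g=f(\cdot-a)$, where $f$ is real and Schwartz, and let $|a|\to\infty$. We obtain
\begin{equation}\label{eq:apriori}
\Phi(f)\le C\|T_f\|.
\end{equation}
By \eqref{eq:cutoff} and the continuity of $\Phi$, this also holds for finite sums of plane waves.

Fix an integer $J\ge1$. Let $\mathbf u,\mathbf v$ be the unit vectors along the first position and momentum coordinates, so that $|[\mathbf u,\mathbf v]|=1$. We choose frequencies
\[
\xi_k=r_k\mathbf u,\qquad \xi_k'=r_k\mathbf u+\delta_k\mathbf v,\qquad 1\le k\le J,
\]
inductively, keeping the numbers $\delta_k$ linearly independent over $\mathbb Q$. At step $k$, Kronecker's theorem provides $r_k\in\R$ with
\[
\operatorname{dist}(r_k\delta_j,\ \pi+2\pi\mathbb Z)<1/J\qquad\text{for all }j<k .
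\]
We then take $\delta_k$ so small that $|r_j\delta_k|<1/J$ for $j<k$, and
\begin{equation}\label{eq:close}
\|c_{\xi_k,\phi}-c_{\xi_k',\phi}\|_\E<1/J\qquad\text{for all }\phi .
\end{equation}

For $j\ne k$ we now have $|1+e^{\pm i[\xi_j',\xi_k']}|\le2/J$. Whatever the phases $\phi_k$, the self-adjoint contractions $V_k=T_{c_{\xi_k',\phi_k}}$ therefore satisfy $\|V_jV_k+V_kV_j\|\le2/J$. Expanding the square gives $\|\sum_kV_k\|^2\le2J$. By \eqref{eq:apriori} and \eqref{eq:close},
\[
\Phi\Big(\sum_{k=1}^Jc_{\xi_k,\phi_k}\Big)\le C\sqrt J\qquad\text{for all }\phi_1,\ldots,\phi_J,
\]
with $C$ independent of $J$. If $\rho$ is large, the same estimate holds with constant $2C$ after replacing each $\xi_k$ by $\xi_k+\eta/\rho$, for any $\eta\in\operatorname{supp}\psi$.

Let $g=\sum_kc_{\xi_k,0}$. Translation changes only the phase of a plane wave, so averaging in $\eta$ gives $\Phi^\sharp g_\rho\le2C\sqrt J$ everywhere. On the other hand, $T_g$ acts on $L^2(\R^n)$ as multiplication by $\sum_k\cos(r_kx_1)$, which has norm $J$. By lower semicontinuity, $\|T_{g_\rho}\|>J/2$ for large $\rho$. The Schwartz functions $f_J=J^{-3/4}g_\rho$ thus satisfy
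\[
\sup_a\Phi^\sharp f_J(a)\to0,\qquad\|T_{f_J}\|\to\infty .
\]

Both quantities are invariant under translation. After translating each $f_J$ far enough, we may assume that the sequence is negligible. Apply Lemma~\ref{lem:sum} with $O_j=\{f:\|T_f\|>j\}$, choosing the increments $b_j$ from this sequence so that $\Phi^\sharp b_j\le2^{-j}$. The limit $h$ is smooth and $T_h$ is unbounded. The translates of a Schwartz function vary continuously in $\E$ and tend to zero at infinity, so each partial sum $g_j$ has $\Phi^\sharp g_j\in C_0(\C^n)$. Finally,
\[
|\Phi^\sharp h-\Phi^\sharp g_j|\le\sum_{i>j}\Phi^\sharp b_i\le2^{-j},
\]
and hence $\Phi^\sharp h\in C_0(\C^n)$.
\end{proof}

\end{document}
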